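\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\mypar}[1]{\smallskip\noindent{\bf #1}}
\newcommand{\id}{\mathit{id}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\src}{\mathit{src}}
\newcommand{\dwsim}{\sqsubseteq^{\mathsf{dw}}}
\newcommand{\strictdwsim}{\sqsubset^{\mathsf{dw}}}
\newcommand{\dwincl}{\subseteq^{\mathsf{dw}}}
\newcommand{\upsim}[1]{\mathrel{{\sqsubseteq^{\mathsf{up}}}(#1)}}
\newcommand{\strictupsim}[1]{\mathrel{{\sqsubset^{\mathsf{up}}}(#1)}}
\newcommand{\upincl}[1]{\mathrel{{\subseteq^{\mathsf{up}}}(#1)}}

\title{Pruning of Tree Automata via\\ Lexicographically Maximal Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the transition pruning techniques of Almeida,
Hol\'{\i}k and Mayr preserve the language of a nondeterministic tree
automaton. Their four pruning theorems were proved by four separate
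arguments. We derive them all from one observation: for suitable weights on
the transitions and a suitable listing of the nodes, an accepting run with
the lexicographically largest list of weights uses no pruned transition.
The hardest case takes a few lines once the tree is listed from the leaves
to the root, and the same proof covers a larger pruning relation.
We also give a short joint proof of their two quotienting theorems.
\end{abstract}

\section{Introduction}

\mypar{Background.}
Nondeterministic tree automata are a compact representation of regular sets
of trees, but comparing their languages is EXPTIME-complete~\cite{tata}.
It therefore pays to shrink an automaton before working with it.
One method is to merge states that are equivalent under a downward or upward
simulation~\cite{ABHKV,Holik}. Another is to delete transitions that are
dominated by other transitions. Bustan and Grumberg~\cite{BG} did this for
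Kripke structures, and Clemente and Mayr~\cite{CM13,CM19} developed the
method for word automata.

\mypar{Pruning in tree automata.}
Almeida, Hol\'{\i}k and Mayr~\cite{AHM} compare the sources of two transitions
by an upward relation $R_u$ and their targets by a downward relation $R_d$.
The resulting order $P(R_u,R_d)$ is \emph{good for pruning} (GFP) if all
non-maximal transitions can be deleted at once without changing the language.
Their main result, Theorems~1--4 of~\cite{AHM}, is that
\[
 P(\id,R),\qquad P(R',\id),\qquad
 P(\strictupsim{W},\dwincl),\qquad P(\upincl{\dwsim},\strictdwsim)
\]
are GFP. Here square symbols are simulations and round symbols are trace
inclusions, $R$ and $R'$ are strict partial orders contained in $\dwincl$ and
$\upincl{\id}$, respectively, and $W$ is a downup-relation.

One occurrence of a dominated transition in a run is easily exchanged for a
better one. The difficulty is that the exchange alters other parts of the
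run, where it may introduce new dominated transitions. In~\cite{AHM} this is
overcome separately for each relation. The first proof is an induction on the
levels of the tree. The second shrinks a part of the tree that contains all
offending nodes. The third takes runs that are maximal in a family of
level-by-level partial orders. The fourth is the most involved, because an
exchange can spoil the levels that were already repaired. It carries a
domination invariant for all accepting runs through an induction on levels,
and each step makes a maximal choice and calls the induction hypothesis
twice. The follow-up paper~\cite{Almeida} uses these results as they stand,
and we know of no simpler proof of them.

\mypar{Our contribution.}
We prove all four theorems from one lemma with a three-sentence proof
(Lemma~\ref{lem:exchange}). An exchange at a node $v$ loses control of the run
either above $v$ or below $v$, but never in both places. We list the nodes so
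that the uncontrolled ones come after $v$. Then every exchange
lexicographically increases a list of integers, so a run with the largest
list admits no exchange. No partially repaired runs or invariants on levels
are needed.

The closest earlier argument is the proof of Theorem~3 in~\cite{AHM}, which
already takes a run that is maximal when read from the root. Our proof of that
theorem is a streamlined form of it, and the exchanges themselves also come
from~\cite{AHM,CM13}. Lexicographically maximal runs are a familiar tool for
B\"uchi automata as well; see, e.g., \cite[App.~B]{LP}. What we add is to read
the run from the leaves, which removes the whole induction from
Theorem~\ref{thm:four}, and to put weights on transitions, which makes the
four arguments one. The proof also shows that Theorem~\ref{thm:four} needs
simulation only on the side branches to the left of a path
(Corollary~\ref{cor:onesided}).

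Section~\ref{sec:quot} treats the two quotienting theorems on which the
algorithm of~\cite{AHM} also relies. Our Theorems~1--6 contain the theorems
with the same numbers in~\cite{AHM}, and their proofs use no outside results.
We do not revisit the counterexamples given there for other combinations of
relations.

\section{Trees and Tree Automata}\label{sec:trees}

\mypar{Trees.}
Fix an alphabet $\Sigma$ in which each symbol $a$ has a rank $\#(a)\ge0$.
A \emph{tree} $t$ assigns symbols to a finite, nonempty, prefix-closed set
$\dom(t)$ of sequences of positive integers, its \emph{nodes}, so that the
children of a node $v$ are exactly $v1,\dots,vn$ with $n=\#(t(v))$.
A node $u\ne v$ is \emph{above} $v$ if it is a prefix of $v$, \emph{below} $v$
if $v$ is a prefix of it, and \emph{beside} $v$ otherwise.

We use the two standard depth-first listings of the nodes. The
\emph{top-down listing} gives the root and then, recursively, its subtrees
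from left to right. The \emph{bottom-up listing} gives the subtrees
recursively from left to right, and then the root. In the top-down listing,
every node before $v$ is above or beside $v$. In the bottom-up listing, every
node before $v$ is below or beside $v$.

\mypar{Tree automata.}
An automaton $A=(\Sigma,Q,\delta,I)$ has a finite set of states $Q$, initial
states $I\subseteq Q$, and a finite set $\delta$ of \emph{transitions}
$\tau=\langle p,a,r_1\cdots r_n\rangle$ with $n=\#(a)$. We call
$\src(\tau)=p$ the \emph{source} and $r_1,\dots,r_n$ the \emph{targets} of
$\tau$. For $n=0$ we write $\langle p,a\rangle$; in~\cite{AHM} the empty tuple
of targets is represented by a final state $\psi$.

A \emph{run} on $t$ is a map $\pi:\dom(t)\to\delta$ such that $\pi(v)$ has the
symbol $t(v)$ and its $i$-th target is $\src(\pi(vi))$, for all $v$ and $i$.
Recording only the sources gives the usual labelling of $t$ by states.
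The run is \emph{from} the state $\src(\pi(\varepsilon))$, and it is
\emph{accepting} if that state is initial. The language $L(A)$ consists of
the trees that have an accepting run.

\mypar{Paths.}
A \emph{path to} $q$ consists of states $q_0,\dots,q_k=q$ with $k\ge0$,
transitions $\tau_1,\dots,\tau_k$ and indices $i_1,\dots,i_k$, such that
$\tau_j$ has source $q_{j-1}$ and $i_j$-th target $q_j$. It is \emph{initial}
if $q_0\in I$. The targets in the other positions of the $\tau_j$ are its
\emph{side states}. For a relation $R$ on $Q$, a path $\rho'$
\emph{$R$-matches} a path $\rho$ if they have the same sequences of symbols
and indices, and $s\mathrel{R}s'$ whenever $s$ is a side state of $\rho$ and
$s'$ is in the same position in $\rho'$.

Given a node $v=i_1\cdots i_k$ of $t$, an accepting run on $t$ is the same
thing as the following four pieces:
\begin{itemize}
\item \emph{at $v$}, a transition $\tau$ with symbol $t(v)$;
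\item \emph{above $v$}, an initial path to $\src(\tau)$ with indices
      $i_1,\dots,i_k$ and the symbols prescribed by $t$;
\item \emph{beside $v$}, a run from each side state of this path on the
      subtree attached there;
\item \emph{below $v$}, a run from each target of $\tau$ on the subtree
      attached there.
\end{itemize}

\section{Simulations and Trace Inclusions}\label{sec:rel}

We recall the four kinds of relations used in~\cite{AHM}. The strict part of
a preorder $\sqsubseteq$ is written $\sqsubset$, so $q\sqsubset r$ means
$q\sqsubseteq r$ and $r\not\sqsubseteq q$.

\mypar{Downward simulation.}
The preorder $\dwsim$ is the largest relation such that, if $q\dwsim r$, then
each transition $\langle q,a,q_1\cdots q_n\rangle$ is answered by a transition
$\langle r,a,r_1\cdots r_n\rangle$ with $q_i\dwsim r_i$ for all $i$.
Answering the transitions of a run from the root to the leaves gives:
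\begin{quote}
{\bf(D)} If $q\dwsim r$ and $\pi$ is a run from $q$, then there is a run
$\pi'$ from $r$ on the same tree such that, at each node $u$, every target of
$\pi(u)$ is $\dwsim$ the corresponding target of $\pi'(u)$.
\end{quote}

\mypar{Downward trace inclusion.}
We write $q\dwincl r$ if every tree with a run from $q$ has a run from $r$.
By (D), this preorder contains $\dwsim$.

\mypar{Upward simulation.}
For a relation $R$ on $Q$, let $\upsim{R}$ be the largest relation for which
$q\upsim{R}r$ implies the following. If $q\in I$ then $r\in I$, and each
transition $\langle q',a,q_1\cdots q_n\rangle$ with $q_i=q$ is answered by a
transition $\langle r',a,r_1\cdots r_n\rangle$ with $r_i=r$,
$q'\upsim{R}r'$ and $q_j\mathrel{R}r_j$ for $j\ne i$.
As in~\cite{AHM}, $\upsim{R}$ is understood to be a preorder. This is automatic
when $R$ is one; see also Example~\ref{ex:trans} in the appendix.
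Answering the transitions of a path from the last to the first gives:
\begin{quote}
{\bf(U)} If $q\upsim{R}r$, then every initial path $q_0,\dots,q_k=q$ is
$R$-matched by an initial path $r_0,\dots,r_k=r$ with $q_j\upsim{R}r_j$ for
all $j$.
\end{quote}

\mypar{Upward trace inclusion.}
We write $q\upincl{R}r$ if every initial path to $q$ is $R$-matched by an
initial path to $r$. By (U), this relation contains $\upsim{R}$.

\smallskip
The definitions in~\cite{AHM} have further clauses, which concern $\psi$,
non-initial paths, and initial states inside a path. These only make the
relations smaller. We never use that a relation is the largest one with the
stated property, so the proofs below apply unchanged to the relations
of~\cite{AHM} and their strict parts.\footnote{In the definition of
$\upincl{R}$ in~\cite{AHM}, the path ends at a leaf of an incomplete tree. If
that leaf is required to carry a transition, then $q\upincl{R}r$ gives our
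property whenever $q$ has an outgoing transition, and in that case $r$ has one
too. We apply the property only to such states $q$.}

\section{Transition Pruning}\label{sec:prune}

The relation $P(R_u,R_d)$ consists of the pairs of transitions
\[
 \bigl(\langle p,a,r_1\cdots r_n\rangle,\ \langle p',a,r'_1\cdots r'_n\rangle\bigr)
\]
with $p\mathrel{R_u}p'$ whose targets are related as follows. If $R_d$ is a
preorder $\le$, we ask that $r_i\le r'_i$ for all $i$. If $R_d$ is the strict
part $<$ of $\le$, we ask in addition that $r_i<r'_i$ for some $i$.
A strict partial order $R$ given on its own is the strict part of $R\cup\id$.

For $P\subseteq\delta\times\delta$, a transition $\tau$ is \emph{pruned} if
$\tau\mathrel{P}\tau'$ for some $\tau'\in\delta$. The relation $P$ is
\emph{GFP} if deleting all pruned transitions preserves $L(A)$, that is, if
every tree in $L(A)$ has an accepting run without pruned transitions.
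Subsets of a GFP relation are clearly GFP.

\begin{lemma}\label{lem:exchange}
Let $P\subseteq\delta\times\delta$. Fix a weight function
$w:\delta\to\mathbb N$ and one of the two listings. Then $P$ is GFP if the
following conditions hold.
\begin{enumerate}
\item[(a)] If $\tau\mathrel{P}\tau'$, then $w(\tau)<w(\tau')$.
\item[(b)] If $\pi$ is an accepting run and $\pi(v)\mathrel{P}\tau'$, then
there is an accepting run $\pi'$ on the same tree with $\pi'(v)=\tau'$ and
$w(\pi'(u))\ge w(\pi(u))$ for every node $u$ listed before $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t\in L(A)$ have the listing $v_1,\dots,v_m$. Among the finitely many
accepting runs on $t$, choose $\pi$ so that
$\bigl(w(\pi(v_1)),\dots,w(\pi(v_m))\bigr)$ is lexicographically largest.
If some $\pi(v)$ were pruned, then (b) and (a) would give an accepting run
whose weights are no smaller before $v$ and larger at $v$, contrary to this
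choice. \qed
\end{proof}

In (b), neither $\tau'$ nor any other transition of $\pi'$ has to survive the
pruning.

Our weights come from counting. For a transitive relation $S$ on a finite set,
let $h_S(x)$ be the number of $y$ with $y=x$ or $y\mathrel{S}x$. Then
\begin{equation}\label{eq:h}
 x\mathrel{S}x' \ \text{ implies }\ h_S(x)\le h_S(x'),
 \quad\text{strictly unless } x'\mathrel{S}x .
\end{equation}
Indeed, everything counted for $x$ is counted for $x'$, and if
$x'\mathrel{S}x$ fails then $x'$ is counted for $x'$ but not for $x$.

Each of the next four proofs applies Lemma~\ref{lem:exchange}. Throughout,
$\pi$, $v$ and $\tau'$ are as in (b), and $p$ and $p'$ are the sources of
$\pi(v)$ and $\tau'$. We put $\tau'$ at $v$ and supply the other three pieces
of $\pi'$, as described in Section~\ref{sec:trees}.

\begin{theorem}\label{thm:one}
Every strict partial order $P\subseteq P(\id,\dwincl)$ is GFP. In particular,
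so is $P(\id,R)$ for a strict partial order $R$ contained in $\dwincl$.
\end{theorem}
\begin{proof}
Take the top-down listing and $w=h_P$, so (a) holds by~\eqref{eq:h}.
Since $p=p'$, we can keep $\pi$ above and beside $v$. By $\dwincl$, the
targets of $\tau'$ have runs on the subtrees below $v$. Nothing listed before
$v$ has changed. \qed
\end{proof}

\begin{theorem}\label{thm:two}
Every strict partial order $P\subseteq P(\upincl{\id},\id)$ is GFP. In
particular, so is $P(R,\id)$ for a strict partial order $R$ contained in
$\upincl{\id}$.
\end{theorem}
\begin{proof}
Take the bottom-up listing and $w=h_P$, so (a) holds by~\eqref{eq:h}.
Since $p\upincl{\id}p'$, we can replace the path above $v$ by an
$\id$-matching initial path to $p'$. The side states and the targets at $v$
stay the same, so we can keep $\pi$ beside and below $v$. Nothing listed
before $v$ has changed. \qed
\end{proof}

\begin{definition}[\cite{AHM}]\label{def:downup}
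A relation $W$ on $Q$ is a \emph{downup-relation} if, whenever
$q\mathrel{W}r$ and $\pi$ is a run from $q$, some run $\pi'$ from $r$ on the
same tree satisfies $\src(\pi(u))\upsim{W}\src(\pi'(u))$ at every node $u$.
\end{definition}

The identity is an example. In~\cite{AHM} the condition is also imposed on
incomplete trees, which we do not need.

\begin{theorem}\label{thm:three}
If $W$ is a downup-relation, then $P(\strictupsim{W},\dwincl)$ is GFP.
\end{theorem}
\begin{proof}
Take the top-down listing and $w(\tau)=h_{\upsim{W}}(\src(\tau))$, so (a)
holds by~\eqref{eq:h}. By (U), we can replace the path above $v$ by a
$W$-matching initial path to $p'$ without lowering any weight. By
Definition~\ref{def:downup}, the new side states have runs on the subtrees
beside $v$ that lower no weight either. This accounts for all nodes listed
before $v$. By $\dwincl$, the targets of $\tau'$ have runs on the subtrees
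below $v$. \qed
\end{proof}

\begin{theorem}\label{thm:four}
The relation $P(\upincl{\dwsim},\strictdwsim)$ is GFP.
\end{theorem}
\begin{proof}
Take the bottom-up listing and
\[
 w(\langle q,a,r_1\cdots r_n\rangle)=h_{\dwsim}(r_1)+\dots+h_{\dwsim}(r_n).
\]
Condition (a) holds because, by~\eqref{eq:h}, no summand decreases and at
least one increases. Since $p\upincl{\dwsim}p'$, we can replace the path above
$v$ by a $\dwsim$-matching initial path to $p'$. Now each side state and each
target at $v$ simulates the state it replaces. By (D), these states have runs
on the subtrees beside and below $v$ that lower no weight. This accounts for
all nodes listed before $v$. \qed
\end{proof}

\begin{corollary}
All relations marked as GFP in the classification of~\cite[Fig.~4]{AHM} are
GFP, since each is contained in a relation from
Theorems~\ref{thm:one}--\ref{thm:four}.
\end{corollary}

Theorem~\ref{thm:four} fails if the side states are compared by $\dwincl$
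instead of $\dwsim$ \cite[Fig.~1(d)]{AHM}. Our proof shows that one side of
the path can nevertheless be relaxed. Define $\upincl{\dwsim,\dwincl}$ like
$\upincl{R}$, but compare the side states to the left of the path by $\dwsim$
and those to its right by $\dwincl$. This can prune strictly more transitions
(Example~\ref{ex:more}).

\begin{corollary}\label{cor:onesided}
The relation $P(\upincl{\dwsim,\dwincl},\strictdwsim)$ is GFP.
\end{corollary}
\begin{proof}
Argue as for Theorem~\ref{thm:four}. The subtrees to the right of the path are
listed after $v$. Hence any runs on them from the new side states will do, and
$\dwincl$ provides such runs. \qed
\end{proof}

\section{State Quotienting}\label{sec:quot}

For an equivalence $\equiv$ on $Q$, the automaton $A/{\equiv}$ arises by
replacing each state by its class in $Q$, $\delta$ and $I$. Accepting runs of
$A$ project to accepting runs of $A/{\equiv}$, so
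$L(A)\subseteq L(A/{\equiv})$. The equivalence is \emph{good for quotienting}
(GFQ) if the two languages are equal.

\begin{theorem}\label{thm:five}
Every equivalence contained in $\dwincl$ is GFQ.
\end{theorem}

\begin{theorem}\label{thm:six}
Every equivalence contained in $\upincl{\id}$ is GFQ.
\end{theorem}

\begin{proof}[of both theorems]
Let $t\in L(A/{\equiv})$. Consider a state $q_0\in I$ and a map
$\pi:\dom(t)\to\delta$ that respects the symbols of $t$. The state
\emph{expected} at the root is $q_0$, and the state expected at $vi$ is the
$i$-th target of $\pi(v)$. Choosing representatives in an accepting run of
$A/{\equiv}$ gives a pair $(q_0,\pi)$ in which, at each node $v$, the expected
state is equivalent to $\src(\pi(v))$. Call $v$ a \emph{mismatch} if these two
states differ. A pair without mismatches is an accepting run of $A$, so it
suffices to remove one mismatch without creating or altering any other.

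For Theorem~\ref{thm:five}, take a mismatch $v$ with none below it. On the
subtree at $v$, the map $\pi$ is a run from $\src(\pi(v))$. Use $\dwincl$ to
replace it by a run from the state expected at $v$.

For Theorem~\ref{thm:six}, take a mismatch $v$ with none above it. The
transitions above $v$ form an initial path to the state expected at $v$. Use
$\upincl{\id}$ to replace it by an $\id$-matching initial path to
$\src(\pi(v))$, and let $q_0$ be the first state of the new path. The side
states stay the same, so nothing changes beside or below $v$. \qed
\end{proof}

On words, the last step is the replacement of a prefix used in~\cite{CM13}.
The proof of Theorem~\ref{thm:six} in~\cite{AHM} instead goes through a
stronger claim about individual states, which does not hold in general
(Example~\ref{ex:quot}).

\section{Summary and Conclusion}

Table~\ref{tab:summary} collects the four applications of
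Lemma~\ref{lem:exchange}. Each row has exactly one region in which the
exchange gives no control over the weights, and the listing puts that region
after $v$. The argument depends on the tree being finite. It does not replace
the proofs for B\"uchi automata in~\cite{CM13,CM19}.

\begin{table}[ht]
\centering
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|l|l|cccc}
Thm. & weight & listing & above $v$ & beside $v$ & at $v$ & below $v$\\
\hline
\ref{thm:one}   & $h_P(\tau)$              & top-down  & $=$   & $=$   & $>$ & any\\
\ref{thm:two}   & $h_P(\tau)$              & bottom-up & any   & $=$   & $>$ & $=$\\
\ref{thm:three} & $h_{\upsim{W}}(p)$       & top-down  & $\ge$ & $\ge$ & $>$ & any\\
\ref{thm:four}  & $\sum_i h_{\dwsim}(r_i)$ & bottom-up & any   & $\ge$ & $>$ & $\ge$
\end{tabular}
\medskip
\caption{The weight of $\tau=\langle p,a,r_1\cdots r_n\rangle$, and how the
new weights compare with the old ones after an exchange at $v$.}
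\label{tab:summary}
\end{table}

\begin{thebibliography}{9}

\bibitem{ABHKV}
P.~A. Abdulla, A.~Bouajjani, L.~Hol\'{\i}k, L.~Kaati, T.~Vojnar.
Computing simulations over tree automata. TACAS 2008.

\bibitem{Almeida}
R.~Almeida.
Reducing nondeterministic tree automata by adding transitions.
MEMICS 2016. arXiv:1612.04981.

\bibitem{AHM}
R.~Almeida, L.~Hol\'{\i}k, R.~Mayr.
Reduction of nondeterministic tree automata.
TACAS 2016, LNCS 9636. We refer to the full version, arXiv:1512.08823.

\bibitem{BG}
D.~Bustan, O.~Grumberg.
Simulation based minimization.
CADE 2000, LNCS 1831, pp.~255--270.

\bibitem{CM13}
L.~Clemente, R.~Mayr.
Advanced automata minimization.
POPL 2013. arXiv:1210.6624.

\bibitem{CM19}
L.~Clemente, R.~Mayr.
Efficient reduction of nondeterministic automata with application to language
inclusion testing.
Logical Methods in Computer Science 15(1), 2019. arXiv:1711.09946.

\bibitem{tata}
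H.~Comon et al.
Tree Automata Techniques and Applications. 2008.

\bibitem{Holik}
L.~Hol\'{\i}k.
Simulations and Antichains for Efficient Handling of Finite Automata.
PhD thesis, Brno University of Technology. arXiv:1706.03208.

\bibitem{LP}
C.~L\"oding, A.~Pirogov.
New optimizations and heuristics for determinization of B\"uchi automata.
2019. arXiv:1911.01759.

\end{thebibliography}

\appendix
\section{Examples and Counterexamples}

These examples support side remarks in the text, and no proof depends on them.
In each of them, $\iota$ is the only initial state.

\begin{example}\label{ex:trans}
The convention that $\upsim{W}$ is a preorder is needed in
Theorem~\ref{thm:three}, both here and in~\cite{AHM}. Take the transitions
$\langle\iota,a,p_jp_j\rangle$ and $\langle p_j,c\rangle$ for
$j\in\mathbb Z/3\mathbb Z$, and let $W$ consist of $\id$ and the pairs
$(p_j,p_{j+1})$. The largest upward simulation induced by $W$ is $W$ itself,
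which is not transitive, and the condition of Definition~\ref{def:downup}
holds. The three $c$-transitions dominate one another cyclically. So the
pruning relation is not a strict partial order, and deleting the dominated
transitions would lose the tree $a(c,c)$.
\end{example}

\begin{example}\label{ex:more}
Corollary~\ref{cor:onesided} can prune more than Theorem~\ref{thm:four}.
Take the transitions
\begin{gather*}
\langle\iota,a,p\,x\rangle,\ \langle\iota,a,p'y\rangle,\quad
\langle p,b,r\rangle,\ \langle p',b,s\rangle,\quad
\langle x,b,s\rangle,\ \langle y,b,r\rangle,\ \langle y,b,r'\rangle,\\
\langle r,c\rangle,\ \langle r',d\rangle,\ \langle s,c\rangle,\ \langle s,d\rangle .
\end{gather*}
Both $x$ and $y$ have runs on exactly the trees $b(c)$ and $b(d)$, but
$x\dwsim y$ fails. Hence $p\upincl{\dwsim,\dwincl}p'$, whereas
$p\upincl{\dwsim}q$ holds only for $q=p$. As $r\strictdwsim s$, the transition
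$\langle p,b,r\rangle$ is pruned by the corollary and kept by the theorem.
\end{example}

\begin{example}\label{ex:quot}
Let $\equiv$ be the equivalence induced by $\upincl{\id}$. The proof of
Theorem~6 in~\cite{AHM} claims that a tree with a run from a class in
$A/{\equiv}$ has a run in $A$ from some member of that class. Take the
transitions
\begin{gather*}
\langle\iota,e,p\rangle,\ \langle\iota,f,p'\rangle,\
\langle\iota,e,s\rangle,\ \langle\iota,f,s\rangle,\quad
\langle p,a,q\rangle,\ \langle p',a,q\rangle,\ \langle s,a,r\rangle,\\
\langle q,b,q'\rangle,\ \langle r,b,r'\rangle,\quad
\langle q',c\rangle,\ \langle r',d\rangle .
\end{gather*}
The initial paths to $q$ and those to $r$ both read exactly $ea$ and $fa$, and
$q\equiv r$. The class of $p$ is $\{p\}$. The tree $a(b(d))$ has a run from
this class in $A/{\equiv}$, but it has no run from $p$ in $A$. The theorem
itself is unaffected, as Section~\ref{sec:quot} shows.
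\end{example}

\end{document}
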